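\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Basic Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{J\'onsson's Problem}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\HSP}{\mathbb{HSP}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\SI}{_{\mathrm{SI}}}
\newcommand{\FSI}{_{\mathrm{FSI}}}

\begin{document}

\title{A finite basis problem of J\'onsson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
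J\'onsson proved that a congruence-distributive variety of finite type is finitely based if its finitely subdirectly irreducible members form a finitely axiomatisable class, and he asked whether this holds for all varieties. We show that it does not, and that the corresponding statement for subdirectly irreducible members fails too. Our construction uses two base categories at once. It yields locally finite varieties in which the two kinds of irreducible algebra coincide and are the non-trivial models of one universal sentence. One such variety, available over any finite field, is congruence permutable and has no finite basis. Another is inherently non-finitely based.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles, negatively, a problem of J\'onsson about the passage from the irreducible members of a variety to its identities. The main results are Theorems~\ref{thm:linear} and~\ref{thm:sets}. Both come from Theorem~\ref{thm:irr}, which lists the irreducible members of certain varieties.

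A variety $\CV$ is determined by the class $\CV\SI$ of its subdirectly irreducible members, and hence by the larger class $\CV\FSI$ of its finitely subdirectly irreducible members. One may hope that a finite description of either class leads to a finite description of $\CV$. Generalising Baker's finite basis theorem~\cite{Ba}, J\'onsson~\cite{Jo} proved that a congruence-distributive variety $\CV$ of finite type is finitely based whenever $\CV\FSI$ is finitely axiomatisable. In the 1970s he asked whether distributivity is needed; see \cite{Wi04} and~\cite{KSW} for the history of this question and its relatives.

\begin{problem}
Let $\CV$ be a variety of finite type such that $\CV\FSI$ is finitely axiomatisable. Must $\CV$ be finitely based?
\end{problem}

The same question arises for $\CV\SI$. Positive answers are known under further hypotheses. Extending work of McKenzie~\cite{Mc78}, Baker and Wang~\cite{BW} showed that a variety with definable principal subcongruences is finitely based exactly when $\CV\SI$ is finitely axiomatisable. If $\CV$ has a finite residual bound, then both classes are automatically finitely axiomatisable. In that situation a finite basis was obtained by McKenzie~\cite{Mc87} for congruence-modular varieties, by Willard~\cite{Wi00} for congruence meet-semidistributive varieties, and by Kearnes, Szendrei and Willard~\cite{KSW} for varieties with a difference term. For locally finite meet-semidistributive varieties, Baker, McNulty and Wang~\cite{BMW} weakened the residual bound to finite axiomatisability of the irreducibles together with a bound on critical depth. In the other direction, Polin~\cite{Po} and Bryant~\cite{Br} found congruence-permutable varieties that are finitely generated but not finitely based. We know of no earlier non-finitely based variety for which $\CV\SI$ or $\CV\FSI$ has been shown to be finitely axiomatisable.

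We show that both forms of the question have a negative answer, even when $\CV$ is locally finite, the two classes coincide, and they consist of the non-trivial models of a single universal sentence. Our first example consists of vector spaces with additional operations. So the residual bound in \cite{Mc87} and~\cite{KSW} cannot be relaxed to finite axiomatisability of the irreducibles. It also follows that an idempotent Maltsev condition can replace distributivity in J\'onsson's theorem only if it forces locally finite varieties to be meet-semidistributive (Corollary~\ref{cor:maltsev}). Our second example is not contained in any finitely based, locally finite variety.

The method has a parallel in natural duality theory. Piggybacking was introduced by Davey and Werner~\cite{DW}, extended to several carriers by Davey and Priestley~\cite{DP}, and developed for possibly infinite generating structures by Davey, Haviar and Priestley~\cite{DHP}. One attaches to an algebra $\A$ an object of a base category whose duality is already understood. A carrier map turns homomorphisms out of $\A$ into homomorphisms out of that object. One then shows that every base homomorphism arises in this way, and that the lifted maps separate points. Our lifting lemmas have a similar form, though they use none of the duality theorems, and they involve two base categories together.

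Our algebras have two sorts, $X$ and $Z$, joined by a map $\tau\colon X\to Z$. The first base category is that of Boolean algebras. The maps lifted from it detect exactly the value $\tau(x)$ of an element $x\in X$. The second is that of vector spaces or that of sets. The maps lifted from it detect exactly the class of $x$ modulo a congruence $\sim$, which is generated by sums or paths of unbounded length. The two families separate points if and only if $\tau$ is one-to-one on each class of $\sim$. To impose this on a whole variety takes infinitely many identities. In an irreducible algebra, however, either $\ker\tau$ or $\sim$ is trivial, and the condition holds for free.

Two ingredients are borrowed. Our treatment of the sort $Z$, including the conversion of universal sentences into identities, is from the theory of discriminator varieties~\cite{Mc75,We}. The use of a long cycle that no small subalgebra can see is familiar from many non-finite basis proofs, notably those of Baker, McNulty and Werner~\cite{BMWe}.

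Section~\ref{sec:scene} fixes conventions and explains how two-sorted algebras are turned into ordinary ones. Section~\ref{sec:results} gives our Basic Assumptions and states the general theorems. Sections~\ref{sec:linear} and~\ref{sec:sets} apply them, and Section~\ref{sec:proofs} proves them.

We should also say what is left open. Our varieties are neither finitely generated nor meet-semidistributive, and we do not decide J\'onsson's Problem under either of those hypotheses. Nor do we decide Park's conjecture~\cite{Pa} that a finite algebra of finite type is finitely based if its variety has a finite residual bound.

\section{Setting the scene}\label{sec:scene}

We follow \cite{BS} for general background. All types are finite. An algebra is \emph{finitely subdirectly irreducible} if it is non-trivial and any two non-zero congruences have non-zero intersection. (Admitting the trivial algebra would not affect finite axiomatisability.) A locally finite variety is \emph{inherently non-finitely based} if it lies in no finitely based, locally finite variety.

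A class of algebras generates a locally finite variety if, for each $k$, the $k$-generated subalgebras of its members have bounded finite size. Indeed, the free algebra on $k$ generators then embeds into a product of finitely many finite algebras. We shall also use the following standard test.

\begin{lemma}[Few Generators Lemma]\label{lem:few}
Let $\CV$ be a variety. Assume that, for each $k$, there is an algebra $\C_k$ all of whose $k$-generated subalgebras belong to $\CV$.
\begin{enumerate}[\normalfont(1)]
\item If no $\C_k$ belongs to $\CV$, then $\CV$ is not finitely based.
\item If $\CV$ is locally finite and every $\C_k$ is infinite and finitely generated, then $\CV$ is inherently non-finitely based.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\C_k$ satisfies every identity of $\CV$ in at most $k$ variables. So every finitely based variety containing $\CV$ contains some $\C_k$.
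\end{proof}

It is convenient to build our examples as two-sorted algebras $\A$, with non-empty sorts $X_\A$ and $Z_\A$. Subalgebras, homomorphisms, congruences and products are taken sort by sort. We call $\A$ \emph{trivial} if both sorts are singletons, and \emph{$k$-generated} if it is generated by at most $k$ elements of each sort.

A well-known device converts $\A$ into an ordinary algebra $\A^\times$ on the set $X_\A\times Z_\A$. This has the binary operation
\[
(x,z)\circ(x',z')=(x,z')
\]
and, for each $n$-ary operation $g$ of $\A$, an $(n+1)$-ary operation $g^\times$. To compute $g^\times(a_0,a_1,\dots,a_n)$, apply $g$ to the coordinates of $a_1,\dots,a_n$ of the appropriate sorts, and substitute the result for the coordinate of $a_0$ of the same sort.

\begin{lemma}[Packing Lemma]\label{lem:pack}
Fix a two-sorted type.
\begin{enumerate}[\normalfont(1)]
\item The isomorphic copies of the algebras $\A^\times$ form a finitely based variety.
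\item The subalgebras, congruences and homomorphisms of the algebras $\A^\times$ are exactly those induced by their two-sorted counterparts. The construction commutes with products and quotients.
\item For each universal sentence $\sigma$ there is a universal sentence $\sigma^\times$ such that $\A\models\sigma$ if and only if $\A^\times\models\sigma^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identities $a\circ a=a$ and $(a\circ b)\circ c=a\circ c=a\circ(b\circ c)$ define rectangular bands, which are, up to isomorphism, the sets $X\times Z$ with the operation above. If $g$ has values of sort $X$, then an operation $g^\times$ on such a band has the required form exactly when
\[
g^\times(a_0,a_1,\dots,a_n)=g^\times(b_0,c_1,\dots,c_n)\circ a_0
\]
holds identically. Here $c_i$ is $a_i\circ b_i$ or $b_i\circ a_i$ according as the $i$th argument of $g$ has sort $X$ or $Z$. For values of sort $Z$, interchange the two factors on the right. This proves~(1).

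Subalgebras, congruences and homomorphisms of rectangular bands split into their two coordinates. They respect $g^\times$ precisely when their coordinates respect $g$, which gives~(2). For (3), translate terms by means of the operations $g^\times$. Then note that $a\circ b=b$ expresses equality of first coordinates and $a\circ b=a$ expresses equality of second coordinates.
\end{proof}

Thus each two-sorted variety $\CV$ gives an ordinary variety $\CV^\times$, consisting of the copies of the algebras $\A^\times$ with $\A\in\CV$, and $\A^\times\in\CV^\times$ only if $\A\in\CV$. The passage from $\A$ to $\A^\times$ preserves and reflects both kinds of irreducibility. A $k$-generated subalgebra of $\A^\times$ has the form $\B^\times$ with $\B$ a $k$-generated subalgebra of $\A$.

Finally, a \emph{switching algebra} is an algebra whose operations include two constants $0\ne1$ and the operation
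\[
s(a,b,c,d)=\begin{cases}c&\text{if } a=b,\\ d&\text{if } a\ne b.\end{cases}
\]
In any algebra of such a type we write
\[
[a=b]=s(a,b,1,0),\qquad \omega(a)=[a=1].
\]
On a switching algebra, $\omega$ maps onto $\{0,1\}$. It will be our carrier into the two-element Boolean algebra.

\section{The Irreducibility Theorem}\label{sec:results}

Both of our examples fit into the following framework.

\begin{assume}\label{ass}\
\begin{itemize}
\item $\CS$ is a class of switching algebras axiomatised by a single universal sentence.
\item $\CB$ is a finitely based variety having, up to isomorphism, exactly one finitely subdirectly irreducible member $\N_0$, and $\N_0$ is finite. In particular, $\CB=\ISP(\N_0)$.
\item The two-sorted type consists of the operations of $\CS$ on the sort $Z$, the operations of $\CB$ on the sort $X$, a map $\tau\colon X\to Z$, and finitely many \emph{linking operations}. The latter take values in $X$ and may have arguments of either sort.
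\item Each operation $f$ with values in $X$, linking or not, is assigned a term $\bar f$ of the same arity in the type of $\CS$.
\item Each linking operation $f$ is also assigned a term $f^0$ in the type of $\CB$, whose variables are among the arguments of $f$ of sort $X$.
\end{itemize}
\end{assume}

Write $\bar u=\tau(u)$ if $u$ has sort $X$, and $\bar u=u$ if $u$ has sort $Z$. We call $\A$ \emph{admissible} if $Z_\A\in\HSP(\CS)$, $X_\A\in\CB$, and
\begin{equation}\label{eq:tau}
\tau(f(u_1,\dots,u_n))=\bar f(\bar u_1,\dots,\bar u_n)
\end{equation}
holds identically for every operation $f$ with values in $X$. The admissible algebras form a variety. An admissible algebra $\A$ is \emph{faithful} if $Z_\A\in\CS$ and $\tau$ is one-to-one. We let $\CK$ be the class of faithful algebras and define
\[
\CV=\HSP(\CK).
\]

For $\C\in\CB$, let $\C^+$ be the admissible algebra whose $X$-sort is $\C$, whose $Z$-sort is a singleton, and in which each linking operation $f$ acts as $f^0$. Put $\N=\N_0^+$.

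Given an admissible algebra $\A$, let $\sim_\A$ be the congruence of the $\CB$-algebra $X_\A$ generated by all pairs
\[
\bigl(f(u_1,\dots,u_n),\ f^0(u_1,\dots,u_n)\bigr),
\]
where $f$ is a linking operation and $f^0$ ignores the arguments of sort $Z$. We say that $\A$ is \emph{untwisted} if $\tau$ is one-to-one on each class of $\sim_\A$.

\begin{theorem}[Representation Theorem]\label{thm:rep}
Under the Basic Assumptions, an admissible algebra is untwisted if and only if it belongs to $\ISP(\CK\cup\{\N\})$.
\end{theorem}

Being untwisted need not be preserved by quotients. When the type is rich enough to express the condition by identities, we obtain full control of the irreducible algebras.

\begin{theorem}[Irreducibility Theorem]\label{thm:irr}
In addition to the Basic Assumptions, assume that
\begin{enumerate}[\normalfont(1)]
\item $\N\in\CV$, and
\item every member of $\CV$ is untwisted.
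\end{enumerate}
Then
\begin{enumerate}[\normalfont(a)]
\item $\CV$ is the class of all untwisted admissible algebras,
\item $\CV\SI$ and $\CV\FSI$ both consist of the faithful algebras and the copies of $\N$, and
\item $(\CV^\times)\SI=(\CV^\times)\FSI$, and this is the class of non-trivial models of a single universal sentence.
\end{enumerate}
\end{theorem}

The class in (c) is finitely axiomatisable outright, and not merely relative to $\CV^\times$. Observe also that (b) makes no mention of $\sim_\A$.

\section{Applications to vector-space-based algebras}\label{sec:linear}

Fix a finite field $F$. Let $\CB$ be the variety of vector spaces over $F$, with $\N_0$ the one-dimensional space.

The type of $\CS$ consists of the vector space operations (including $0$), the constant $1$, the operation $s$ and a unary operation $\delta$. We let $\CS$ be the class of switching algebras of this type that are vector spaces over $F$ and satisfy
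\[
\forall z\ \bigl(\delta(z)=z\ \text{ or }\ \delta(z)=0\bigr).
\]
So $\delta$ records an arbitrary set of distinguished non-zero vectors.

For a vector space operation $f$ on $X$, let $\bar f$ be the same operation on $Z$. There is one linking operation, $\varphi\colon Z\to X$, with $\bar\varphi=\delta$ and $\varphi^0=0$. The Basic Assumptions hold, and we denote the resulting variety by $\CV_F$.

Here \eqref{eq:tau} says that $\tau$ is linear and that $\tau\circ\varphi=\delta$. The classes of $\sim_\A$ are the cosets of the subspace $R_\A$ spanned by $\varphi(Z_\A)$. Hence
\[
\A\text{ is untwisted}\iff R_\A\cap\tau^{-1}(0)=\{0\}.
\]

\begin{lemma}[Linear Untwisting Lemma]\label{lem:linuntw}
The variety $\CV_F$ satisfies Conditions \textup{(1)} and \textup{(2)} of Theorem~\textup{\ref{thm:irr}}.
\end{lemma}

\begin{proof}
Take the faithful algebra with $X=Z=F$, with $\tau$ the identity map, and with $\delta$ and $\varphi$ identically zero. Collapsing its $Z$-sort gives $\N$. Thus (1) holds.

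For (2), let $\lambda_1,\dots,\lambda_n\in F$ and let $w$ be the term $\sum_i\lambda_i\delta(z_i)$. We claim that every faithful algebra satisfies the identity
\begin{equation}\label{eq:linear}
\sum_{i=1}^n\lambda_i\,\varphi\bigl(s(w,0,z_i,0)\bigr)=0.
\end{equation}
Apply $\tau$ to the left-hand side. If $w=0$, the result is $\sum_i\lambda_i\delta(z_i)=w=0$. If $w\ne0$, the result is $\sum_i\lambda_i\delta(0)=0$. As $\tau$ is linear and one-to-one, the claim follows.

Now let $\A\in\CV_F$, and let $x=\sum_i\lambda_i\varphi(z_i)$ be an element of $R_\A$ with $\tau(x)=0$. Then $w=\tau(x)=0$. Since $s(0,0,z,0)=z$ is an identity of $\CS$, equation \eqref{eq:linear} reads $x=0$.
\end{proof}

\begin{lemma}[Dimension Lemma]\label{lem:dim}
Let $\A$ be admissible with $Z_\A\in\CS$, and let $\B$ be a $k$-generated subalgebra of $\A$. Then $\dim Z_\B\le 2k+1$.
\end{lemma}

\begin{proof}
Let $W$ be the subspace of $Z_\A$ spanned by $1$ and the elements $\bar u$, where $u$ runs through the generators. Then $W$ is closed under $s$ and $\delta$, since each of these returns either one of its arguments or $0$. By \eqref{eq:tau}, the sets $\tau^{-1}(W)$ and $W$ form a subalgebra of $\A$. It contains the generators, so $Z_\B\subseteq W$.
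\end{proof}

\begin{theorem}[Permutable Counterexample Theorem]\label{thm:linear}
For every finite field $F$, the variety $\CW=\CV_F^\times$ has finite type and the following properties.
\begin{enumerate}[\normalfont(a)]
\item $\CW$ is locally finite. Its members are vector spaces over $F$ under term operations, so $\CW$ is congruence permutable.
\item $\CW\SI=\CW\FSI$, and this is the class of non-trivial models of a single universal sentence.
\item $\CW$ is not finitely based. In fact, no finite set of identities defines its finite members among the finite algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:dim}, each sort of a $k$-generated subalgebra of a faithful algebra has at most $|F|^{2k+1}$ elements. So $\CW$ is locally finite. The coordinatewise vector space operations on $X_\A\times Z_\A$ are term operations of $\A^\times$, obtained by treating one coordinate after the other. (Zero is given by a constant unary term.) In particular, $a-b+c$ is a Maltsev term.

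(b) Apply Lemma~\ref{lem:linuntw} and Theorem~\ref{thm:irr}.

(c) For $n\ge2$ we construct a finite admissible algebra $\A_n$. Its $Z$-sort is the vector space with basis $1,d_1,\dots,d_n$, equipped with the switching operation. Put
\[
d_0=-(d_1+\dots+d_n).
\]
The vectors $d_0,\dots,d_n$ are distinct, and any $n$ of them are linearly independent. The $X$-sort is the vector space with basis $x_0,\dots,x_n$, and $\tau$ is the linear map with $\tau(x_i)=d_i$. Set
\[
\delta(d_i)=d_i,\qquad \varphi(d_i)=x_i\qquad(0\le i\le n),
\]
and let $\delta$ and $\varphi$ be zero elsewhere. Then $Z_{\A_n}\in\CS$ and \eqref{eq:tau} holds.

The vector $x_0+\dots+x_n$ is a non-zero element of $R_{\A_n}\cap\tau^{-1}(0)$. So $\A_n$ is not untwisted, and $\A_n\notin\CV_F$.

Now assume that $n>2k+1$, and let $\B$ be a $k$-generated subalgebra of $\A_n$. By Lemma~\ref{lem:dim}, the set $I=\{\,i\mid d_i\in Z_\B\,\}$ is a proper subset of $\{0,\dots,n\}$. The space $R_\B$ is spanned by the vectors $x_i$ with $i\in I$, and their images under $\tau$ are linearly independent. Thus $\B$ is untwisted, and $\B\in\CV_F$ by Theorem~\ref{thm:irr}(a).

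So $\A_n^\times$ lies outside $\CW$, while all its $k$-generated subalgebras lie inside. By Lemma~\ref{lem:few}(1), $\CW$ is not finitely based.

For the last claim, let $\Sigma$ be a finite set of identities true in the finite members of $\CW$. By local finiteness, $\Sigma$ holds in $\CW$. For large $n$ it therefore holds in the finite algebra $\A_n^\times$, which is not in $\CW$.
\end{proof}

The freedom to choose the field has the following consequence.

\begin{corollary}\label{cor:maltsev}
Assume that an idempotent Maltsev condition is satisfied by some locally finite variety that is not congruence meet-semidistributive. Then it is satisfied by a locally finite variety $\CW$ of finite type such that $\CW\SI=\CW\FSI$ is finitely axiomatisable and $\CW$ is not finitely based.
\end{corollary}

\begin{proof}
By Hobby and McKenzie \cite[Theorem~9.10]{HM}, a locally finite variety is congruence meet-semidistributive if it satisfies an idempotent Maltsev condition that fails, for every finite field $F$, in the variety of vector spaces over $F$. So the given condition holds in the vector spaces over some finite field $F$. It then holds in $\CV_F^\times$, by Theorem~\ref{thm:linear}(a).
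\end{proof}

\section{Applications to set-based algebras}\label{sec:sets}

Changing the second base category gives a stronger failure of the finite basis property. Let $\CB$ be the variety of non-empty sets, with no operations, and let $\N_0$ be a two-element set.

The type of $\CS$ now consists of $0$, $1$, $s$ and a ternary operation $m$. We let $\CS$ be the class of switching algebras in which, for all $a$ and $b$, the map $v\mapsto m(v,a,b)$ is either the identity or the transposition of $a$ and $b$. (For $a=b$ these maps agree.) The condition is expressed by the universal sentence
\[
\forall a,b,v,w\ \Bigl(m(v,a,b)=v\ \text{ or }\ m(w,a,b)=s\bigl(w,a,b,s(w,b,a,w)\bigr)\Bigr).
\]
One may think of the pairs $(a,b)$ that give transpositions as the edges of a graph.

There is one linking operation, $f\colon X\times Z\times Z\to X$, written $f(x,a,b)=x\cdot(a,b)$, with $\bar f=m$ and $f^0=x$. The Basic Assumptions hold, and we denote the resulting variety by $\CV_0$. Equation \eqref{eq:tau} becomes
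\[
\tau\bigl(x\cdot(a,b)\bigr)=m(\tau(x),a,b),
\]
and $\sim_\A$ is the equivalence relation generated by the pairs $(x,\ x\cdot(a,b))$.

\begin{lemma}[Path Untwisting Lemma]\label{lem:setuntw}
The variety $\CV_0$ satisfies Conditions \textup{(1)} and \textup{(2)} of Theorem~\textup{\ref{thm:irr}}.
\end{lemma}

\begin{proof}
Take the faithful algebra with $X=Z=\{0,1\}$, with $\tau$ the identity map, and with $m$ and $f$ first projections. Collapsing its $Z$-sort gives $\N$. Thus (1) holds.

For (2), let $y$ be the term $x\cdot(a_1,b_1)\cdots(a_n,b_n)$, bracketed from the left, and put
\[
a_i^*=s(\tau(x),\tau(y),a_i,0),\qquad b_i^*=s(\tau(x),\tau(y),b_i,0).
\]
Every faithful algebra satisfies the identity
\begin{equation}\label{eq:path}
x\cdot(a_1^*,b_1^*)\cdots(a_n^*,b_n^*)=x.
\end{equation}
Indeed, if $\tau(x)=\tau(y)$, then the left-hand side is $y$, and $y=x$ because $\tau$ is one-to-one. Otherwise every factor is $(0,0)$, and this pair acts as the identity.

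Faithful algebras also satisfy $x\cdot(a,b)\cdot(a,b)=x$. Hence, in any $\A\in\CV_0$, each element of the $\sim_\A$-class of $x$ has the form $y=x\cdot(a_1,b_1)\cdots(a_n,b_n)$. If $\tau(y)=\tau(x)$, then $a_i^*=a_i$ and $b_i^*=b_i$ for all $i$, and \eqref{eq:path} gives $y=x$.
\end{proof}

\begin{lemma}[Size Lemma]\label{lem:size}
Let $\A$ be admissible with $Z_\A\in\CS$, and let $\B$ be a $k$-generated subalgebra of $\A$. Then $|Z_\B|\le 2k+2$.
\end{lemma}

\begin{proof}
Let $W$ consist of $0$, $1$ and the elements $\bar u$, where $u$ runs through the generators. Both $s$ and $m$ always return one of their arguments. So, by \eqref{eq:tau}, the sets $\tau^{-1}(W)$ and $W$ form a subalgebra containing $\B$.
\end{proof}

\begin{theorem}[Inherent Counterexample Theorem]\label{thm:sets}
The variety $\CW=\CV_0^\times$ has finite type and is locally finite. The classes $\CW\SI$ and $\CW\FSI$ coincide and consist of the non-trivial models of a single universal sentence. Nevertheless, $\CW$ is inherently non-finitely based.
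\end{theorem}

\begin{proof}
Local finiteness follows from Lemma~\ref{lem:size}, applied to faithful algebras. The second assertion follows from Lemma~\ref{lem:setuntw} and Theorem~\ref{thm:irr}.

For $n\ge3$ we define $\A_n$ by winding a line around a cycle. Its $Z$-sort is $\mathbb Z/n\mathbb Z$, with the usual $0$ and $1$ and the switching operation. The map $v\mapsto m(v,a,b)$ is the transposition of $a$ and $b$ if $b=a+1$, and is the identity otherwise. The $X$-sort is $\mathbb Z$, the map $\tau$ is reduction modulo $n$, and
\[
x\cdot(a,b)=\begin{cases}
x+1&\text{if } b=a+1\text{ and }\tau(x)=a,\\
x-1&\text{if } b=a+1\text{ and }\tau(x)=b,\\
x&\text{otherwise.}
\end{cases}
\]
Then $Z_{\A_n}\in\CS$ and $\A_n$ is admissible. It is generated by the integer $0$ together with its finite $Z$-sort. So $\A_n^\times$ is infinite and finitely generated.

Assume that $n>2k+2$, and let $\B$ be a $k$-generated subalgebra of $\A_n$. By Lemma~\ref{lem:size}, some residue $j$ is missing from $Z_\B$. Hence $X_\B$ contains no integer with residue $j$. The pairs generating $\sim_\B$ consist of equal or adjacent integers in $X_\B$. Each class of $\sim_\B$ therefore lies strictly between two successive integers with residue $j$, and $\tau$ is one-to-one on such an interval. Thus $\B$ is untwisted, and $\B\in\CV_0$ by Theorem~\ref{thm:irr}(a).

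So every $k$-generated subalgebra of $\A_n^\times$ lies in $\CW$, and Lemma~\ref{lem:few}(2) applies.
\end{proof}

\begin{remark}
Neither example is finitely generated. In both cases every member of $\CS$ is the $Z$-sort of a faithful algebra, so a finite generator would give a finite generator of $\HSP(\CS)$. But $\HSP(\CS)$ is a discriminator variety, hence congruence distributive, and it has infinite simple members. This is impossible for a finitely generated variety, by J\'onsson's Lemma.
\end{remark}

\section{Proofs of the general theorems}\label{sec:proofs}

The Basic Assumptions are in force throughout this section. The argument has three components.
\begin{enumerate}[(1)]
\item The \emph{Boolean Reduct Lemma} finds a Boolean algebra inside the sort $Z$ and attaches a congruence to each of its filters.
\item The \emph{Boolean Lifting Lemma} lifts each point of its Stone dual, through the carrier $\omega$, to a homomorphism onto a faithful algebra.
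\item The \emph{Base Lifting Lemma} does the corresponding job for $\CB$, with target $\N$.
\end{enumer}
We write $\Delta$ and $\nabla$ for the least and greatest equivalence relations on a set. On any algebra of the type of $\CS$ we define
\[
p\wedge q=s(p,1,q,0),\qquad p'=s(p,1,0,1).
\]
The first lemma is standard discriminator theory~\cite{Mc75,We}; we include its short proof.

\begin{lemma}[Boolean Reduct Lemma]\label{lem:bool}
Let $\Z\in\HSP(\CS)$. Then $B(\Z)=\omega(Z)$ is a Boolean algebra under $\wedge$, $'$, $0$, $1$, and it contains every element $[a=b]$. For a filter $U$ of $B(\Z)$, put
\[
\theta_U=\{\,(a,b)\in Z^2\mid [a=b]\in U\,\}.
\]
\begin{enumerate}[\normalfont(1)]
\item $\theta_U$ is a congruence. For $p\in B(\Z)$, it contains $(p,1)$ if and only if $p\in U$.
\item $[a=b]=1$ only if $a=b$. Hence $\theta_{\{1\}}=\Delta$.
\item If $U$ is an ultrafilter, then $\Z/\theta_U\in\CS$.
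\end{enumerate}
\end{lemma}

\begin{proof}
We use identities that are immediate in switching algebras and hence hold in $\Z$.

First, the terms $[x=y]$, $\omega(x)\wedge\omega(y)$, $\omega(x)'$, $0$ and $1$ are fixed by $\omega$, and the terms $\omega(x)$ obey the laws of Boolean algebras. This gives the first assertion.

Next, $[x=x]=1$ and $[x=y]=[y=x]$, and for each basic operation $g$ we have
\begin{gather*}
[x=y]\wedge[y=z]\le[x=z],\\
[x_1=y_1]\wedge\dots\wedge[x_n=y_n]\le[g(x_1,\dots,x_n)=g(y_1,\dots,y_n)].
\end{gather*}
So $\theta_U$ is a congruence. As $[p=1]=\omega(p)=p$ for $p\in B(\Z)$, we obtain~(1).

Part (2) follows from the identities $s(1,1,x,y)=x$ and $s([x=y],1,x,y)=y$.

For (3), extend the bracket notation to all quantifier-free formulas $\psi$, translating conjunction by $\wedge$ and negation by $'$. In a switching algebra the term $[\psi]$ takes the value $1$ where $\psi$ holds and $0$ elsewhere. As $U$ is an ultrafilter, induction on $\psi$ shows that
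\[
\Z/\theta_U\models\psi(a_1/\theta_U,\dots,a_n/\theta_U)\iff[\psi](a_1,\dots,a_n)\in U.
\]
Choose $\psi$ so that its universal closure axiomatises $\CS$. Then $[\psi]=1$ is an identity of $\CS$, and hence of $\Z$. So $\Z/\theta_U\in\CS$.
\end{proof}

Let $\A$ be admissible and let $\theta$ be a congruence of $Z_\A$. Define $\widehat\theta$ on each sort of $\A$ by
\[
u\mathrel{\widehat\theta}v\iff\bar u\mathrel\theta\bar v.
\]
This relation is compatible with $\tau$ and with the operations on $Z_\A$ by definition. It is compatible with the remaining operations by \eqref{eq:tau}. So $\widehat\theta$ is a congruence of $\A$. The quotient $\A/\widehat\theta$ is admissible, its $Z$-sort is $Z_\A/\theta$, and its map $\tau$ is one-to-one.

\begin{lemma}[Boolean Lifting Lemma]\label{lem:lift1}
Let $\A$ be admissible. For each Boolean homomorphism $\gamma\colon B(Z_\A)\to\{0,1\}$ there is a homomorphism $h$ from $\A$ onto a faithful algebra such that $\omega\circ h$ agrees with $\gamma$ on $B(Z_\A)$. These homomorphisms separate any two elements $u$, $v$ of the same sort with $\bar u\ne\bar v$.
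\end{lemma}

\begin{proof}
Put $U=\gamma^{-1}(1)$, and let $h$ be the quotient map of $\widehat{\theta_U}$. Its image is faithful, by Lemma~\ref{lem:bool}(3). For $p\in B(Z_\A)$, Lemma~\ref{lem:bool}(1) shows that $h(p)=1$ exactly when $p\in U$. Hence $\omega(h(p))=\gamma(p)$.

If $\bar u\ne\bar v$, then $[\bar u=\bar v]\ne1$, by Lemma~\ref{lem:bool}(2). Some ultrafilter omits this element, and the corresponding map $h$ separates $u$ and $v$.
\end{proof}

For the second base category, we attach to $\A$ the algebra $\A^\flat=X_\A/{\sim_\A}$ in $\CB$. Here the carrier is simply the identity map from $X_\N$ to $\N_0$.

\begin{lemma}[Base Lifting Lemma]\label{lem:lift2}
Let $\A$ be admissible. The relations $\sim_\A$ on $X_\A$ and $\nabla$ on $Z_\A$ form a congruence $\kappa$ of $\A$, and $\A/\kappa=(\A^\flat)^+$. Restriction to the sort $X$ induces a bijection between the homomorphisms $\A\to\N$ and the homomorphisms $\A^\flat\to\N_0$. Two elements $x,y\in X_\A$ are separated by a homomorphism to $\N$ if and only if $x\not\sim_\A y$.
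\end{lemma}

\begin{proof}
Only the compatibility of $\kappa$ with a linking operation $f$ needs comment. If the tuples $\vec u$ and $\vec v$ are $\kappa$-related, then
\[
f(\vec u)\sim_\A f^0(\vec u)\sim_\A f^0(\vec v)\sim_\A f(\vec v).
\]
This also shows that $f$ acts as $f^0$ in the quotient.

In $\N$ each linking operation $f$ acts as $f^0$, and the sort $Z$ is a singleton. So every homomorphism $\A\to\N$ factors through $(\A^\flat)^+$. The homomorphisms $(\A^\flat)^+\to\N$ are precisely those induced by homomorphisms $\A^\flat\to\N_0$. The latter separate the points of $\A^\flat$, as $\CB=\ISP(\N_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:rep}}]
Let $\A$ be admissible and untwisted, and let $u\ne v$ be elements of the same sort. If $\bar u\ne\bar v$, then they are separated by a homomorphism onto a member of $\CK$, by Lemma~\ref{lem:lift1}. Otherwise they lie in $X_\A$ and $\tau(u)=\tau(v)$. Then $u\not\sim_\A v$, and Lemma~\ref{lem:lift2} separates them by a homomorphism to $\N$. Thus $\A\in\ISP(\CK\cup\{\N\})$.

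Conversely, assume that $\A\in\ISP(\CK\cup\{\N\})$, that $x\sim_\A y$ and that $\tau(x)=\tau(y)$. Every homomorphism to a faithful algebra identifies $x$ and $y$, because $\tau$ is one-to-one there. So does every homomorphism to $\N$, by Lemma~\ref{lem:lift2}. Hence $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:irr}}]
(a) The members of $\CV$ are admissible, and they are untwisted by Condition~(2). Conversely, an untwisted admissible algebra lies in $\ISP(\CK\cup\{\N\})$, by Theorem~\ref{thm:rep}. This class is contained in $\CV$, by Condition~(1).

(b) For $\C\in\CB$, the congruence lattices of $\C^+$ and $\C$ are isomorphic, because the linking operations act as term operations of $\C$. Since $\N_0$ is finite and finitely subdirectly irreducible, it follows that $\N$ is subdirectly irreducible.

Let $\A$ be faithful. As $\tau$ is one-to-one, every non-zero congruence of $\A$ relates two distinct elements $a,b$ of $Z_\A$. It then relates $s(a,a,1,0)=1$ and $s(a,b,1,0)=0$. So the congruence generated by $(0,1)$ is the least non-zero congruence, and $\A$ is subdirectly irreducible.

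It remains to show that a finitely subdirectly irreducible $\A\in\CV$ is of one of these two kinds. Consider the congruence $\kappa$ of Lemma~\ref{lem:lift2} and the congruence $\widehat\Delta$, which is $\ker\tau$ on $X_\A$ and $\Delta$ on $Z_\A$. Since $\A$ is untwisted, $\kappa\cap\widehat\Delta$ is zero. Hence one of the two is zero.

Assume that $\kappa$ is zero. Then $\A\cong(\A^\flat)^+$, so $\A^\flat$ is finitely subdirectly irreducible. Therefore $\A^\flat\cong\N_0$ and $\A\cong\N$.

Assume that $\widehat\Delta$ is zero, that is, $\tau$ is one-to-one. Let $p\in B(Z_\A)$, and let $U$ and $U'$ be the principal filters generated by $p$ and $p'$. Then $U\cap U'=\{1\}$, so
\[
\widehat{\theta_U}\cap\widehat{\theta_{U'}}=\widehat{\theta_{\{1\}}}=\widehat\Delta,
\]
which is zero. Thus $\theta_U=\Delta$ or $\theta_{U'}=\Delta$, and Lemma~\ref{lem:bool}(1) gives $p=1$ or $p'=1$. This proves that $B(Z_\A)=\{0,1\}$.

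If $0=1$, then $Z_\A$ is a singleton, by Lemma~\ref{lem:bool}(2). So is $X_\A$, as $\tau$ is one-to-one, and this contradicts the non-triviality of $\A$. Hence $\{1\}$ is an ultrafilter, and $Z_\A\cong Z_\A/\theta_{\{1\}}\in\CS$. So $\A$ is faithful.

(c) Let $\sigma_1$ be the conjunction of the universal sentence defining $\CS$, a finite basis for $\CB$, the finitely many identities \eqref{eq:tau}, and the statement that $\tau$ is one-to-one. Its models are the faithful algebras.

Let $\sigma_2$ say that $Z$ has one element, that $X\in\CB$, that each linking operation $f$ agrees with $f^0$, and that $X$ has at most $|N_0|$ elements. Every non-trivial member of $\CB$ maps onto $\N_0$, so the non-trivial models of $\sigma_2$ are the copies of $\N$.

Both sentences are universal, so their disjunction is equivalent to a universal sentence $\sigma$. By (b) and Lemma~\ref{lem:pack}, the classes $(\CV^\times)\SI$ and $(\CV^\times)\FSI$ both consist of the non-trivial models of the conjunction of $\sigma^\times$ with the identities from Lemma~\ref{lem:pack}(1).
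\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} K. A. Baker, Finite equational bases for finite algebras in a congruence-distributive equational class, Adv. Math. 24 (1977), 207--243.

\bibitem{BMW} K. A. Baker, G. F. McNulty and J. Wang, An extension of Willard's finite basis theorem: congruence meet-semidistributive varieties of finite critical depth, Algebra Universalis 52 (2004), 289--302.

\bibitem{BMWe} K. A. Baker, G. F. McNulty and H. Werner, Shift-automorphism methods for inherently nonfinitely based varieties of algebras, Czechoslovak Math. J. 39 (1989), 53--69.

\bibitem{BW} K. A. Baker and J. Wang, Definable principal subcongruences, Algebra Universalis 47 (2002), 145--151.

\bibitem{Br} R. M. Bryant, The laws of finite pointed groups, Bull. London Math. Soc. 14 (1982), 119--123.

\bibitem{BS} S. Burris and H. P. Sankappanavar, A Course in Universal Algebra, Springer, 1981.

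\bibitem{DHP} B. A. Davey, M. Haviar and H. A. Priestley, Piggyback dualities revisited, Algebra Universalis 76 (2016), 245--285.

\bibitem{DP} B. A. Davey and H. A. Priestley, Generalized piggyback dualities and applications to Ockham algebras, Houston J. Math. 13 (1987), 151--198.

\bibitem{DW} B. A. Davey and H. Werner, Piggyback-Dualit\"aten, Bull. Austral. Math. Soc. 32 (1985), 1--32.

\bibitem{HM} D. Hobby and R. McKenzie, The Structure of Finite Algebras, Contemp. Math. 76, Amer. Math. Soc., 1988.

\bibitem{Jo} B. J\'onsson, On finitely based varieties of algebras, Colloq. Math. 42 (1979), 255--261.

\bibitem{KSW} K. Kearnes, \'A. Szendrei and R. Willard, A finite basis theorem for difference-term varieties with a finite residual bound, Trans. Amer. Math. Soc. 368 (2016), 2115--2143.

\bibitem{Mc75} R. McKenzie, On spectra, and the negative solution of the decision problem for identities having a finite nontrivial model, J. Symbolic Logic 40 (1975), 186--196.

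\bibitem{Mc78} R. McKenzie, Para primal varieties: a study of finite axiomatizability and definable principal congruences in locally finite varieties, Algebra Universalis 8 (1978), 336--348.

\bibitem{Mc87} R. McKenzie, Finite equational bases for congruence modular varieties, Algebra Universalis 24 (1987), 224--250.

\bibitem{Pa} R. E. Park, Equational classes of non-associative ordered algebras, Ph.D. thesis, UCLA, 1976.

\bibitem{Po} S. V. Polin, Identities of finite algebras, Siberian Math. J. 17 (1976), 992--999.

\bibitem{We} H. Werner, Discriminator-Algebras, Akademie-Verlag, Berlin, 1978.

\bibitem{Wi00} R. Willard, A finite basis theorem for residually finite, congruence meet-semidistributive varieties, J. Symbolic Logic 65 (2000), 187--200.

\bibitem{Wi04} R. Willard, The finite basis problem, Contributions to General Algebra 15, Heyn, Klagenfurt, 2004, 199--206.

\end{thebibliography}

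\end{document}
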